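\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Information Combining Inequalities with\\ Quantum Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mrs.~Gerber's lemma and its erasure counterpart describe how much conditional
entropy is gained by adding two independent bits. Hirche and Reeb conjectured
the range of this gain under quantum side information, and proved a lower
bound that misses the conjectured one by an unbounded factor. This paper
determines the order of both extremes. In every dimension and for all values
of the two entropies, the gain is at least one third of the conjectured
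minimum and at most twice the conjectured maximum. The conjectured minimum is
asymptotically exact whenever either entropy tends to $0$ or to $\log 2$. The
conjectured maximum is established with its exact constant when one of the two
systems is a qubit, or when one of the four conditional states is pure. The
proofs rest on functional domination and on the $E_\gamma$ representation of
$f$-divergences. The exact constants remain open in general.
\end{abstract}

\section{Introduction}
The analysis of polar codes and of iterative decoding depends on knowing how
uncertainty behaves when bits are added. Let $(X_1,B_1)$ and $(X_2,B_2)$ be
independent, where $X_i$ is a bit and $B_i$ is side information. Logarithms
are natural and $\ell=\log 2$. The quantities of interest are:
\begin{itemize}
\item the entropies $H_i=H(X_i|B_i)$, labeled so that $H_1\le H_2$;
\item their complements $I_i=\ell-H_i$;
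\item the gain $J=H(X_1\oplus X_2|B_1B_2)-H_2$.
\end{itemize}
Let $h$ be the binary entropy function, let $h^{-1}$ take values in
$[0,\frac12]$, and put $p*q=p(1-q)+q(1-p)$. For classical side information,
Mrs.~Gerber's lemma of Wyner and Ziv \cite{WZ} gives
\begin{align}\label{mgl}
J\ge\Lambda(H_1,H_2),\qquad
\Lambda(x,y)\triangleq h\bigl(h^{-1}(x)*h^{-1}(y)\bigr)-y,
\end{align}
with equality for binary symmetric channels (BSCs). Erasure channels are at
the other extreme \cite{LHHH,SSZ}:
\begin{align}\label{bec}
J\le H_1I_2/\ell .
\end{align}

For quantum systems $B_i$, earlier work includes the following.
\begin{itemize}
\item \cite{WG} Channel polarization still takes place, and polar codes
achieve the symmetric Holevo information.
\item \cite{Renes} Channel duality replaces $(H_1,H_2)$ by $(I_2,I_1)$ and
preserves $J$.
\item \cite{HR} Inequality \eqref{mgl} fails for pure-state channels. The
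recovery bound of \cite{FR} gives a substitute, which for
$H_1=H_2=H\le\ell/2$ reads
\begin{align}\label{hr}
J\ge\frac{c\,H}{1+\log(1/H)}
\end{align}
with an absolute constant $c>0$.
\item \cite{HR} It is conjectured that \eqref{bec} remains valid, and that
\begin{align}\label{conj}
J\ge L(H_1,H_2)\triangleq
\begin{cases}\Lambda(H_1,H_2),&H_1+H_2\le\ell,\\
\Lambda(I_2,I_1),&H_1+H_2\ge\ell.\end{cases}
\end{align}
BSCs and their duals attain \eqref{conj}.
\item \cite{HGT} For a R\'enyi conditional entropy of order two, the entropy
of the sum obeys an exact identity.
\end{itemize}
Since $L(H,H)\sim H$ as $H\to0$, the bound \eqref{hr} leaves even the order of
the smallest gain undetermined. We settle the order of both extremes by
proving that
\begin{align}\label{main}
\tfrac13\,L(H_1,H_2)\;\le\;J\;\le\;2H_1I_2/\ell
\end{align}
for all finite-dimensional $B_1,B_2$, and we show that $\frac13$ can be
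replaced by $1-o(1)$ along the whole boundary of the square $[0,\ell]^2$. We
do not prove \eqref{bec} or \eqref{conj} in full.

Two ideas are taken from Sason and Verd\'u's study of classical
$f$-divergences \cite{SV}. One is functional domination, by which a comparison
of generating functions becomes a comparison of divergences. The other is the
representation of a divergence as an integral of $E_\gamma$ divergences, which
holds for quantum relative entropy by a theorem of Frenkel \cite{Frenkel}.

Section~\ref{sec:def} attaches two classical channels to a quantum one. The
first has the same entropy, and the second is compatible with tensor products.

Section~\ref{sec:dom} joins the two through duality and functional domination.
This yields the left side of \eqref{main} (Theorem~\ref{thm:third}) and the
asymptotic form of \eqref{conj} (Theorem~\ref{thm:asym}).

Section~\ref{sec:up} proves the right side of \eqref{main}
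(Theorem~\ref{thm:two}). It then proves \eqref{bec} itself for a class of
sources that contains all those with qubit side information, the other source
being arbitrary (Theorem~\ref{thm:forest}).

\section{Basic Definitions}\label{sec:def}
\subsection{Sources and Channels}
For a matrix $a\ge0$ let $S(a)=-\Tr a\log a$. A \emph{source} $(X,B)$ is a pair
$a_0,a_1\ge0$ of total trace one, and $H(X|B)=S(a_0)+S(a_1)-S(a_0+a_1)$.

\begin{definition}
A \emph{channel} $W=(\rho_+,\rho_-)$ is a pair of density matrices exchanged by
a unitary involution $U$. We write $\rho_\pm=\rho\pm A$ and
$\rho_\theta=\rho+\theta A$, work on the support of $\rho$, and set
\[
I(W)=S(\rho)-S(\rho_+),\qquad H(W)=\ell-I(W).
\]
For $W_1=(\rho\pm A)$ and $W_2=(\sigma\pm A')$, let
\[
W_1\boxplus W_2=(\rho\otimes\sigma\pm A\otimes A'),\qquad
W_1\circledast W_2=(\rho_\pm\otimes\sigma_\pm).
\]
\end{definition}

Adding a uniform bit to $X$, and revealing that bit, turns a source into the
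channel $(a_0\oplus a_1,\,a_1\oplus a_0)$. This changes neither $H_i$ nor $J$,
so it suffices to treat channels. The definitions give
$H(W_1\boxplus W_2)+H(W_1\circledast W_2)=H_1+H_2$, where $H_i=H(W_i)$. Hence
\begin{align}\label{J}
J=J(W_1,W_2)\triangleq I(W_2)-I(W_1\boxplus W_2)=H(W_1)-H(W_1\circledast W_2).
\end{align}

\subsection{Scalar Functions}
For $p,q\in[0,\frac12]$ and $d=1-2q$, define
\begin{align}
f(p,q)&=h(p*q)-h(q)=\int_0^p2d\artanh\bigl((1-2s)d\bigr)\,\mathrm ds,\label{f}\\
\Delta(h(q))&=2d\artanh d,\qquad
\varphi(d)=\ell-h(q)=\sum_{k\ge1}\frac{d^{2k}}{2k(2k-1)}.\label{phi}
\end{align}
Thus $\Lambda(h(p),h(q))=f(p,q)$. The function $\Lambda$ increases in its first
argument and decreases in its second. It is convex in each argument \cite{WZ}.
From \eqref{f},
\begin{align}\label{fb}
2p(1-p)d^2\le f(p,q)\le p(1-p)\,\Delta(h(q)).
\end{align}
The series in \eqref{phi} and Chebyshev's sum inequality give, for
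$x,y\in[-1,1]$,
\begin{align}\label{cheb}
\tfrac12x^2\le\varphi(x)\le\ell x^2,\qquad
\varphi(xy)\ge\varphi(x)\varphi(y)/\ell.
\end{align}
We also use the standard \emph{ratio rule}: if $b_k>0$ and $a_k/b_k$ decreases,
then $\sum a_kx^k/\sum b_kx^k$ decreases in $x>0$.

\subsection{The $E_\gamma$ Representation}
Let $E_\gamma(a\|b)=\Tr(a-\gamma b)_+$. Frenkel's theorem \cite{Frenkel}, in
the form given in \cite{HT}, states that density matrices satisfy
\begin{align}\label{frenkel}
D(a\|b)=\int_1^\infty\bigl(\gamma^{-1}E_\gamma(a\|b)
+\gamma^{-2}E_\gamma(b\|a)\bigr)\,\mathrm d\gamma .
\end{align}
The same formula holds for probability measures \cite[Section~VII]{SV}. This
has the following consequence (see \cite{LHC} for related classical
representations).

\begin{proposition}\label{prop:T}
To each channel corresponds a symmetric random variable $T\in[-1,1]$ such that
$\Tr(x\rho+yA)_+=\E(x+yT)_+$ for all real $x,y$, and
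\begin{align}\label{shadow}
S(\rho)-S(\rho_\theta)=\E\varphi(\theta T),\qquad
D(\rho_\theta\|\rho_{-\theta})=\E\,[2\theta T\artanh(\theta T)].
\end{align}
The variable of $W_1\boxplus W_2$ is smaller in the convex order than that of
$W_2$.
\end{proposition}
\begin{IEEEproof}
The function $\gamma\mapsto\|A-\gamma\rho\|_1$ is convex and even, and equals
$|\gamma|$ for $|\gamma|\ge1$. It is therefore $\E|T-\gamma|$, where the law of
$T$ is half its second derivative. This proves the first claim. By
\eqref{frenkel}, the states $\rho_\theta$ have the same relative entropies as
the densities $1+\theta T$. Since $\Tr A\log\rho=0$, \eqref{shadow} follows.

With $U$ the involution of $W_2$, the map
$Z\mapsto\frac12(\rho_+\otimes Z+\rho_-\otimes UZU)$ takes $W_2$ to
$W_1\boxplus W_2$. It contracts the trace norm, so it decreases $\E|T-\gamma|$
for every $\gamma$.
\end{IEEEproof}

For Hermitian $V$, matrices $a,b\ge0$ and $s\in(0,1)$, consider the quadratic
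form (cf.~\cite{LR})
\begin{align}\label{Gamma}
\Gamma_s(V;a,b)&=\sup_Y\bigl\{2\,\mathrm{Re}\Tr VY-s\Tr aYY^*-(1-s)\Tr bY^*Y\bigr\}
=\sum_{i,j}\frac{|\langle u_i,Vv_j\rangle|^2}{s\lambda_i+(1-s)\mu_j},
\end{align}
where $(\lambda_i,u_i)$ and $(\mu_j,v_j)$ are eigensystems of $a$ and $b$. It
is jointly convex in $(V,a,b)$. The usual formula for the Hessian of the
entropy, together with \eqref{shadow}, gives for $|\theta|<1$
\begin{align}
\chi_W(\theta)\triangleq-\frac{\mathrm d^2S(\rho_\theta)}{\mathrm d\theta^2}
&=\int_0^\infty\Tr\bigl(A(t+\rho_\theta)^{-1}\bigr)^2\mathrm dt\nonumber\\
&=\int_0^1\Gamma_s(A;\rho_\theta,\rho_\theta)\,\mathrm ds
=\E\,\frac{T^2}{1-\theta^2T^2}.\label{chi}
\end{align}
We put $m(W)=\chi_W(0)=\E T^2$.

\subsection{The Nussbaum--Szko\l a Channel}
Let $(\lambda_i,u_i)$ and $(\mu_j,v_j)$ be eigensystems of $\rho_+$ and
$\rho_-$, with $v_j=Uu_j$. Following \cite{NS}, define
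\[
P(i,j)=\lambda_i|\langle u_i,v_j\rangle|^2,\qquad
Q(i,j)=\mu_j|\langle u_i,v_j\rangle|^2 .
\]
This classical channel is symmetric. It is therefore equivalent to a BSC whose
crossover probability $q=\min\{P,Q\}/(P+Q)$ is drawn under $\frac12(P+Q)$ and
revealed. The construction takes $\circledast$ to the product of classical
channels. We write $q_1,q_2$ for independent crossover variables of $W_1,W_2$,
and set
\begin{align}
\psi_W(\varepsilon)&=\E f(\varepsilon,q),\qquad
g(q)=\frac{q(1-q)}{1-2q}\log\frac{1-q}{q},\\
e(W)&=\frac12\int_0^\infty\Tr\Bigl[\frac{\rho_+}{t+\rho_+}\,
\frac{\rho_-}{t+\rho_-}\Bigr]\mathrm dt=\E g(q).\label{e}
\end{align}
The last equality follows by integrating in the two eigenbases.

\begin{proposition}\label{prop:NS}
For $s\in(0,1)$ and $\varepsilon\in(0,\frac12)$, with $d=1-2q$,
\begin{align}
\Gamma_s(A;\rho,\rho)&\le\Gamma_s(A;\rho_+,\rho_-)
=\E\frac{d^2}{1-(1-2s)^2d^2},\qquad \Gamma_s(A;\rho,\rho)\le1,\label{ns1}\\
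\psi_W'(\varepsilon)&=2\int_\varepsilon^{1-\varepsilon}
\Gamma_s(A;\rho_+,\rho_-)\,\mathrm ds.\label{ns2}
\end{align}
\end{proposition}
\begin{IEEEproof}
Substitute
$\langle u_i,Av_j\rangle=\frac12(\lambda_i-\mu_j)\langle u_i,v_j\rangle$ into
\eqref{Gamma} and use the symmetry of $(P,Q)$. This gives the equality in
\eqref{ns1}, and the same value for $\Gamma_s(A;\rho_-,\rho_+)$. Joint
convexity then gives the first inequality. The function
$\Gamma_s(A;\rho,\rho)$ is convex in $s$. Its value at both endpoints is
$\Tr\rho Z^2$, where $Z=\rho^{-1/2}A\rho^{-1/2}$ has norm at most one. Finally,
\eqref{ns2} follows from \eqref{f} and \eqref{ns1}.
\end{IEEEproof}

\subsection{Duality}
We use the dual channel of \cite{Renes} in the following explicit form:
\[
W^\perp=(M_+M_+^*,\,M_-M_-^*),\qquad
M_\pm=\frac1{\sqrt2}\begin{pmatrix}\sqrt{\rho_+}\\ \pm\sqrt{\rho_-}\end{pmatrix}.
\]
\begin{proposition}\label{prop:dual}
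We have $I(W^\perp)=H(W)$, $m(W^\perp)=2e(W)$ and $2e(W^\perp)=m(W)$. The
channels $W_2^\perp\boxplus W_1^\perp$ and $(W_1\circledast W_2)^\perp$ have
the same $I$ and the same $m$. In particular,
$J(W_1,W_2)=J(W_2^\perp,W_1^\perp)$.
\end{proposition}
\begin{IEEEproof}
The mean state of $W^\perp$ is $\frac12(\rho_+\oplus\rho_-)$, and
$M_\pm^*M_\pm=\rho$. This gives the first identity. The second follows by
inserting the off-diagonal block $\frac12\sqrt{\rho_+}\sqrt{\rho_-}$ into
\eqref{chi}. For the third, use
$MM^*(t+MM^*)^{-1}=M(t+M^*M)^{-1}M^*$ and $M_+^*M_-=A$ in \eqref{e}.

The states of $W_2^\perp\boxplus W_1^\perp$ split into two blocks, indexed by
$\{++,--\}$ and $\{+-,-+\}$. Each block is unitarily equivalent to
$(W_1\circledast W_2)^\perp$ with weight $\frac12$. The last claim now follows
from \eqref{J}.
\end{IEEEproof}

\section{Functional Domination}\label{sec:dom}
\subsection{Basic Tool}
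\begin{lemma}\label{lem:g}
The functions $g-\frac23h$ and $h-g$ are concave on $[0,1]$, and
$h(q)-g(q)\le q$. On $(0,\frac12]$ the ratio $h/g$ increases from $1$ to
$2\ell$.
\end{lemma}
\begin{IEEEproof}
With $d=1-2q$,
\begin{align}\label{gser}
g(q)=\frac12-\sum_{k\ge1}\frac{2k}{2k+1}\cdot\frac{d^{2k}}{2k(2k-1)}.
\end{align}
Since $\frac23\le\frac{2k}{2k+1}<1$, comparison with \eqref{phi} gives both
concavity claims. At $q=0$ the function $h-g$ vanishes and has slope one, so
$h-g\le q$. By the ratio rule, $h'/g'$ increases in $q$. Both functions vanish
at $q=0$, so $h/g$ increases as well. The two limits are immediate.
\end{IEEEproof}

Let $\pi$ be the posterior probability of a bit that has prior $p$ and is
observed through $\mathrm{BSC}(q)$. Then $f(p,q)=h(p)-\E h(\pi)$. We define
$G(p,q)=g(p)-\E g(\pi)$.

\begin{theorem}\label{thm:tool}
For all channels,
\begin{align}
e(W)&\le H(W)\le\E h(q)\le2\ell\,e(W),\label{sand}\\
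J(W_1,W_2)&\ge\E G(q_1,q_2)\ge\tfrac23\,\E f(q_1,q_2).\label{tool}
\end{align}
\end{theorem}
\begin{IEEEproof}
By Proposition~\ref{prop:dual} and \eqref{cheb},
$H(W)=I(W^\perp)\ge\frac12m(W^\perp)=e(W)$. The last inequality in
\eqref{sand} comes from Lemma~\ref{lem:g}. For the middle one, combine
\[
x\log x-x=\int_0^\infty\bigl(\exp(-tx)-1+tx\exp(-t)\bigr)\,t^{-2}\,\mathrm dt
\]
with the Golden--Thompson inequality
$\Tr\exp(-t\rho_+-t\rho_-)\le\Tr\exp(-t\rho_+)\exp(-t\rho_-)$. This gives
\[
S(\rho_++\rho_-)\ge\sum_{i,j}|\langle u_i,v_j\rangle|^2S(\lambda_i+\mu_j).
\]
Since $2H(W)=S(\rho_+)+S(\rho_-)-S(\rho_++\rho_-)$, we get $H(W)\le\E h(q)$.

The function $\varphi(x)-\frac12x^2$ is convex. By the convex order in
Proposition~\ref{prop:T}, and then Proposition~\ref{prop:dual},
\begin{align*}
J(W_1,W_2)&=I(W_1^\perp)-I(W_2^\perp\boxplus W_1^\perp)\\
&\ge\tfrac12m(W_1^\perp)-\tfrac12m(W_2^\perp\boxplus W_1^\perp)
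=e(W_1)-e(W_1\circledast W_2).
\end{align*}
By \eqref{e} and the product property of $(P,Q)$, the right side is
$\E G(q_1,q_2)$. Finally, $G\ge\frac23f$ because $g-\frac23h$ is concave.
\end{IEEEproof}

\subsection{Mrs.~Gerber's Lemma Within a Factor of Three}
\begin{theorem}\label{thm:third}
For all sources with $H_1\le H_2$, we have $J\ge\frac13L(H_1,H_2)$.
\end{theorem}
\begin{IEEEproof}
By Proposition~\ref{prop:dual} we may assume $0<H_1\le\min\{H_2,I_2\}$, so that
$L=\Lambda(H_1,H_2)$. Let $\varepsilon=h^{-1}(H_1)$. By \eqref{sand},
$\E h(q_1)\ge H_1$. Since $\Lambda$ is convex and increasing in its first
argument, \eqref{tool} gives
\begin{align}\label{start}
J\ge\tfrac23\,\psi_{W_2}(\varepsilon).
\end{align}
Below we use $h(0.11)<\ell/2<h(\frac19)$ and $\ell^2<h(0.2)$.

\emph{Case 1: $H_2\le\ell/2$.} By \eqref{sand}, $\E h(q_2)\le2\ell H_2$, so
$\psi_{W_2}(\varepsilon)\ge\Lambda(H_1,2\ell H_2)$. For $d'<d$, the ratio rule
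shows that $\artanh(\kappa d')/\artanh(\kappa d)$ decreases in $\kappa$.
Therefore \eqref{f} yields
\begin{align}\label{ratio}
\frac{\Lambda(H_1,2\ell H_2)}{\Lambda(H_1,H_2)}\ge
\frac{\Delta(2\ell H_2)}{\Delta(H_2)}.
\end{align}
Differentiation gives
\begin{align}\label{dDelta}
-\Delta'(h(q))=2+1/g(q).
\end{align}
By Lemma~\ref{lem:g}, $-y\Delta'(y)/\Delta(y)$ is then increasing in $y$. Hence
the right side of \eqref{ratio} decreases in $H_2$, and it is at least
\[
\frac{\Delta(\ell^2)}{\Delta(\ell/2)}\ge
\frac{\Delta(h(0.2))}{\Delta(h(0.11))}>\frac{0.831}{1.631}>\frac12 .
\]
With \eqref{start}, this proves the claim.

\emph{Case 2: $z\triangleq I_2/\ell\le\frac12$.} By \eqref{chi} and
Proposition~\ref{prop:NS}, $\psi_{W_2}'(s)\ge2(m(W_2)-2s)$. By \eqref{cheb},
$m(W_2)\ge z$. Hence $J\ge\frac43\varepsilon(z-\varepsilon)$.

The quantity $\varepsilon/(1-\varepsilon)$ is convex in $H_1$, vanishes at $0$,
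and is at most $\frac18$ at $\ell/2$. It is therefore at most
$H_1/(4\ell)\le z/4$. Using \eqref{fb},
\[
\frac JL\ge\frac{4}{3\Delta(H_2)}
\Bigl(z-(1-z)\frac{\varepsilon}{1-\varepsilon}\Bigr)
\ge\frac{3z+z^2}{3\Delta(H_2)}.
\]
Write $I_2=\varphi(d)$, so that $d\le0.78$ and $d^2\le2\ell z$. The function
$d^{-4}(2d\artanh d-4\varphi(d))$ is a power series with positive
coefficients, and its value at $0.78$ is $0.659\ldots<\frac23$. Consequently
\[
\Delta(H_2)\le4\ell z+\tfrac83\ell^2z^2\le2.78z+1.29z^2\le3z+z^2 ,
\]
which completes the proof.
\end{IEEEproof}

\begin{remark}
The ratio $\Lambda(H,H)/H$ is continuous and positive on $(0,\ell/2]$, and tends
to one at $0$. Thus $J\ge c\min\{H,\ell-H\}$ when $H_1=H_2=H$, with an absolute
constant $c>0$. This removes the logarithm from \eqref{hr}.
\end{remark}

\subsection{Behavior Near the Boundary}
The next two lemmas remove the losses in the preceding proof when
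$\varepsilon$ is small. They are proved in Appendices~\ref{app:A}
and~\ref{app:B}.

\begin{lemma}\label{lem:A}
For every $\delta\in(0,1)$ there is $\varepsilon_0>0$ such that, for
$0<\varepsilon\le\varepsilon_0$ and all channels,
\[
J(W_1,W_2)\ge(1-\delta)\,\bigl(e(W_1)-h(\varepsilon)\bigr)\,
\frac{\psi_{W_2}(\varepsilon)}{h(\varepsilon)}.
\]
\end{lemma}

\begin{lemma}\label{lem:B}
For every $\delta\in(0,1)$ there is $\varepsilon_0>0$ such that
$\psi_W(\varepsilon)\ge(1-\delta)\,\varepsilon\,\Delta(H(W))$ whenever
$0<\varepsilon\le\varepsilon_0$ and $h(\varepsilon)\le\min\{H(W),I(W)\}$.
\end{lemma}

\begin{theorem}\label{thm:asym}
The following hold uniformly over all dimensions and all channels with
$H_1\le H_2$.
\begin{enumerate}[a)]
\item As $H_2\to0$,
$\;H(W_1\circledast W_2)\le(1+o(1))\bigl(H_1-\Lambda(H_1,H_2)\bigr)$.
\item As $\min\{H_1,I_2\}\to0$, $\;J\ge(1-o(1))\,L(H_1,H_2)$.
\end{enumerate}
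\end{theorem}
\begin{IEEEproof}
a) Let $\Phi(x,y)=x-\Lambda(x,y)$. This function is symmetric, is concave and
nondecreasing in each argument, and satisfies $0\le\Phi\le\min\{x,y\}$. Fix
$\tau\in(0,\frac12)$ and put $c=h(\tau)/g(\tau)$. By Lemma~\ref{lem:g} and
\eqref{sand},
\[
\E[h(q_i)1\{q_i\le\tau\}]\le cH_i,\qquad
\mathbb P[q_i>\tau]\le H_i/g(\tau),\qquad \E h(q_i)\le2\ell H_i .
\]
Apply \eqref{sand} to $W_1\circledast W_2$, and split according to whether both
$q_i\le\tau$. For small $H_2$, Jensen's inequality gives
\begin{align*}
H(W_1\circledast W_2)\le\E\,\Phi(h(q_1),h(q_2))
&\le\Phi(cH_1,cH_2)+4\ell H_1H_2/g(\tau)\\
&\le c^2\,\Phi(H_1,H_2)+4\ell H_1H_2/g(\tau).
\end{align*}
Let $p=h^{-1}(H_2)$. Two outputs of $\mathrm{BSC}(p)$ disagree with probability
$2p(1-p)$, so $\Phi(H_2,H_2)\ge\ell p$. By concavity,
\[
\frac{\Phi(H_1,H_2)}{H_1H_2}\ge\frac{\ell p}{h(p)^2}\to\infty .
\]
The second term is therefore negligible, and $c\to1$ as $\tau\to0$.

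b) By duality assume $0<H_1\le\min\{H_2,I_2\}$. Suppose that $J<(1-2\beta)L$
along a sequence with $H_1\to0$, for some fixed $\beta\in(0,\frac12)$. Put
\[
r_1=1-e(W_1)/H_1,\qquad r_2=1-e(W_2^\perp)/I_2 .
\]
Pass to a subsequence on which the bounded quantities $r_1$, $r_2$, $H_2$ and
$L/(H_1I_2)$ converge. Let $\varepsilon_1=h^{-1}(H_1)$ and
$\varepsilon=h^{-1}(\beta H_1)$. Then
\begin{align}\label{eps}
L\le\varepsilon_1\Delta(H_2),\qquad
\frac{\varepsilon}{h(\varepsilon)}\sim\frac{\varepsilon_1}{H_1}\to0 .
\end{align}
The function $\Delta(\ell-x)/x$ is continuous on $[0,\ell)$, is at least $4$,
and equals $4$ at $x=0$. At least one of the following four cases occurs, and
each is contradictory.

\emph{Case 1: $L/(H_1I_2)$ has a positive limit.} Then \eqref{eps} forces
$H_2\to0$. Part~a) gives $J\ge L-o(H_1)=(1-o(1))L$.

\emph{Case 2: $L=o(H_1I_2)$ and $r_1r_2$ has a positive limit.} Let
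$d_2=1-2q_2$. By \eqref{tool} and \eqref{fb}, $J\ge\frac23\E q_1\,\E d_2^2$. By
Lemma~\ref{lem:g} and \eqref{sand}, $\E q_1\ge r_1H_1$.

Let $T$ belong to $W_2$, and let $\Pi$ be the projection onto the positive part
of $A'-\gamma\sigma$. Taking $Y=2\gamma\Pi$ in \eqref{Gamma} gives
\[
4\gamma\,\E(T-\gamma)_+\le\Gamma_{1/2}(A';\sigma,\sigma)\le\E d_2^2 .
\]
Hence $\E T^4=24\int_0^1\gamma^2\,\E(T-\gamma)_+\,\mathrm d\gamma\le3\E d_2^2$.
By Proposition~\ref{prop:dual},
\[
r_2I_2=\E[\varphi(T)-\tfrac12T^2]\le(\ell-\tfrac12)\E T^4\le\E d_2^2 .
\]
Thus $J\ge\frac23r_1r_2H_1I_2$, and $J/L\to\infty$.

\emph{Case 3: $r_1\to0$.} Lemmas~\ref{lem:A} and~\ref{lem:B}, together with
\eqref{eps}, give
\[
J\ge(1-\beta-o(1))\,H_1\frac{\varepsilon}{h(\varepsilon)}\Delta(H_2)
\ge(1-\beta-o(1))L .
\]

\emph{Case 4: $r_2\to0$.} Since
$r_2I_2\ge\frac1{12}\E T^4\ge\frac1{12}(I_2/\ell)^2$, we have $I_2\to0$. Hence
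$L\le(4+o(1))\varepsilon_1I_2$. Applying both lemmas to
$J(W_2^\perp,W_1^\perp)$ gives
\[
J\ge(1-\beta-o(1))\,I_2\frac{\varepsilon}{h(\varepsilon)}\,4H_1
\ge(1-\beta-o(1))L .
\]
\end{IEEEproof}

\begin{remark}
The constant one is optimal in both parts, by the examples attaining
\eqref{conj}. Part~a) is a second-order statement. When $H_1=H_2=h(p)\to0$, the
smallest value of $H(X_1\oplus X_2|B_1B_2)$ is $2h(p)-(2\ell+o(1))p$, exactly
as with classical side information.
\end{remark}

\section{The Erasure Bound}\label{sec:up}
\subsection{Bounds for Arbitrary Sources}
By \eqref{J}, inequality \eqref{bec} is equivalent to
$H(W_1\circledast W_2)\ge H_1H_2/\ell$, and also to
$I(W_1\boxplus W_2)\ge I_1I_2/\ell$. Each of the three forms holds up to a
constant.

\begin{theorem}\label{thm:two}
For all channels,
\begin{enumerate}[a)]
\item $J\le2H_1I_2/\ell$;
\item $H(W_1\circledast W_2)\ge H_1H_2/(2\ell^2)$ and
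$I(W_1\boxplus W_2)\ge I_1I_2/(2\ell^2)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
a) Fix $s,\theta\in(0,1)$. Put $\gamma=\frac{1+\theta}{1-\theta}$ and
$\|Y\|_a^2=s\Tr aYY^*+(1-s)\Tr aY^*Y$. For $x=\pm1$, let $Y_x$ solve
\[
s\,\sigma_{x\theta}Y_x+(1-s)Y_x\sigma_{x\theta}=xA' .
\]
Then $\|Y_x\|^2_{\sigma_{x\theta}}$ equals
$\Gamma\triangleq\Gamma_s(A';\sigma_\theta,\sigma_\theta)$. Note that
\[
\omega\triangleq\rho\otimes\sigma+\theta A\otimes A'
=\tfrac12\sum_x\rho_x\otimes\sigma_{x\theta},\qquad
A\otimes A'=\tfrac12\sum_x\rho_x\otimes xA' .
\]
Completing the square shows that every $Y$ satisfies
\begin{align}\label{square}
2\,\mathrm{Re}\Tr(A\otimes A')Y-\|Y\|_\omega^2
=\Gamma-\tfrac12\sum_x\|Y-1\otimes Y_x\|^2_{\rho_x\otimes\sigma_{x\theta}}.
\end{align}
Take $Y=\sum_x\Pi_x\otimes Y_x$, where $\Pi_x$ is the projection onto the
positive part of $\rho_x-\gamma\rho_{-x}$. We have
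$\sigma_{x\theta}\le\gamma\sigma_{-x\theta}$ and
$\|Z+Z'\|^2\le2\|Z\|^2+2\|Z'\|^2$. The term subtracted in \eqref{square} is
therefore at most
\[
\Gamma\sum_x\bigl(\Tr\rho_x(1-\Pi_x)+\gamma\Tr\rho_{-x}\Pi_x\bigr)
=2\Gamma\,k(\theta),\qquad k(\theta)\triangleq1-E_\gamma(\rho_+\|\rho_-).
\]
Integrating over $s$ gives
$\chi_{W_2}-\chi_{W_1\boxplus W_2}\le2k\chi_{W_2}$. Since
$I(W)=\int_0^1(1-\theta)\chi_W(\theta)\,\mathrm d\theta$,
\begin{align}\label{uk}
J\le2\int_0^1u(\theta)k(\theta)\,\frac{\mathrm d\theta}{1+\theta},\qquad
u(\theta)\triangleq(1-\theta^2)\chi_{W_2}(\theta).
\end{align}
Here $k$ is nondecreasing, and $u$ is nonincreasing by \eqref{chi}. The measure
$\mathrm d\theta/(1+\theta)$ has mass $\ell$, and $u$ has integral $I_2$. Let
$T$ belong to $W_1$ and put $p=\frac12(1-|T|)$. By Proposition~\ref{prop:T},
$k=\E[p+\min\{1-p,\gamma p\}]$. The substitution $v=1/\gamma$ gives
\[
\int_0^1\frac{k(\theta)\,\mathrm d\theta}{1+\theta}
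=\E\int_0^1\Bigl(p+\min\Bigl\{1-p,\frac pv\Bigr\}\Bigr)\frac{\mathrm dv}{1+v}
=\E h(p)=H_1 .
\]
Chebyshev's integral inequality, applied to \eqref{uk}, proves the claim.

b) Let $K(x)=x/\sinh x$. By \eqref{e}, $2e(W)=\int K\,\mathrm d\nu$, where the
symmetric measure $\nu$ places mass $\sqrt{P(i,j)Q(i,j)}$ at
$\frac12\log(\lambda_i/\mu_j)$. These measures convolve under $\circledast$.
The product formula $K(x)=\prod_{n\ge1}(1+x^2/(\pi n)^2)^{-1}$ shows that
$K(x)=\E\exp(-x^2R)$ for a random variable $R\ge0$. Hence
\[
\tfrac12\bigl(K(x+y)+K(x-y)\bigr)\ge\E\exp\bigl(-(x^2+y^2)R\bigr)\ge K(x)K(y),
\]
and so $e(W_1\circledast W_2)\ge2e(W_1)e(W_2)$. The first claim follows from
\eqref{sand}, and the second by duality.
\end{IEEEproof}

\subsection{The Exact Bound for Acyclic Sources}
\begin{definition}
A source $(a_0,a_1)$ is \emph{acyclic} if, in some orthonormal eigenbasis of
$a_0$, the nonzero off-diagonal entries of $a_1$ form the edges of a forest.
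\end{definition}

Every source on a qubit is acyclic. So is every source with $a_0$ of rank one:
diagonalizing the compression of $a_1$ to $\ker a_0$ leaves a star. The labels
$0$ and $1$, and the two sources, can of course be interchanged.

\begin{theorem}\label{thm:forest}
If one source is acyclic and the other is arbitrary, then
\begin{align}\label{exact}
I(W_1\boxplus W_2)\ge\E\varphi(T_1T_2)\ge I_1I_2/\ell,
\end{align}
where $T_1,T_2$ are independent and given by Proposition~\ref{prop:T}. In
particular, \eqref{bec} holds.
\end{theorem}
\begin{IEEEproof}
Let $W_2$ come from the acyclic source, and write $T=T_1$. Denote the diagonal
entries of $a_0,a_1$ by $x_v,y_v$, and the off-diagonal entries of $a_1$ by
$c_{vw}$. By continuity we may assume that $a_1$ and $\rho_\pm$ are positive
definite, so that $|T|<1$. Let $M=\rho_+\otimes a_0+\rho_-\otimes a_1$, and let
$M_0$ be obtained from $M$ by deleting the $c_{vw}$. The symmetry of $W_1$
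gives
\begin{align}\label{split}
H(W_1\circledast W_2)=\bigl[S(\rho_+\otimes a_0)+S(\rho_-\otimes a_1)-S(M_0)\bigr]
+\bigl[S(M_0)-S(M)\bigr].
\end{align}
We compare each bracket with its \emph{scalar version}, obtained by replacing
$\rho_\pm$ with $1\pm T$ and taking the expectation. By \eqref{shadow}, for
$x,y\ge0$,
\begin{align}\label{Sxy}
S(x\rho_++y\rho_-)=\E S\bigl(x(1+T)+y(1-T)\bigr)+(x+y)S(\rho).
\end{align}
The first bracket is a signed sum of such entropies in which $S(\rho)$ cancels.
It therefore equals its scalar version. We show in three steps that the second
bracket is at least its scalar version.

\emph{Step 1: elimination along the forest.} For $t>0$ put
$V_v=\rho_-^{-1/2}(t+x_v\rho_+)\rho_-^{-1/2}+y_v$. Root each tree. Starting from
the leaves, define
\[
R_v=V_v-\sum_{w\text{ child of }v}|c_{vw}|^2R_w^{-1}.
\]
These are the successive Schur complements of $t+M$ after conjugation by
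$\rho_-^{-1/2}$, so they are positive definite. Since $\Tr M=\Tr M_0$,
\begin{align}
S(M_0)-S(M)&=\int_0^\infty\log\frac{\det(t+M_0)}{\det(t+M)}\,\mathrm dt\nonumber\\
&=\sum_v\int_0^\infty\!\!\int_0^\infty
\bigl(\Tr\exp(-\tau R_v)-\Tr\exp(-\tau V_v)\bigr)
\frac{\mathrm d\tau}{\tau}\,\mathrm dt.\label{loops}
\end{align}

\emph{Step 2: linearization.} Lieb's theorem \cite[Theorem~6]{Lieb} states that
$Z\mapsto\Tr\exp(N+\log Z)$ is concave on positive definite matrices, for every
Hermitian $N$. This map is also homogeneous of degree one. For $\alpha,x>0$ we
have $\exp(\alpha/x)=\int\exp(-rx)\,\nu_\alpha(\mathrm dr)$, where
\[
\nu_\alpha=\delta_0+\sum_{j\ge1}\frac{\alpha^jr^{j-1}}{j!\,(j-1)!}\,\mathrm dr .
\]
Jensen's inequality therefore gives, for $R>0$,
\begin{align}\label{lieb}
\Tr\exp(N+\alpha R^{-1})\ge\int\Tr\exp(N-rR)\,\nu_\alpha(\mathrm dr),
\end{align}
with equality for scalars. We iterate this, much as Lieb's theorem is iterated
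in \cite{Tropp}. Apply \eqref{lieb} to each child term in $-\tau R_v$, then to
each child term in the resulting $-rR_w$, and continue down to the leaves. The
result is
\begin{align}\label{lin}
\Tr\exp(-\tau R_v)-\Tr\exp(-\tau V_v)\ge
\int\Tr\exp\Bigl(-\sum_wr_wV_w\Bigr)\,\mu_{v,\tau}(\mathrm dr).
\end{align}
Here the subtracted term is the one in which the atom $\delta_0$ is selected at
every child of $v$. Thus $\mu_{v,\tau}$ is a positive measure on nonnegative
vectors with $r_v=\tau$. It depends only on $v$, $\tau$ and the off-diagonal
entries of $a_1$, and \eqref{lin} is an equality for scalars.

\emph{Step 3: integration over $t$.} We claim that, for $\beta>0$ and $x\ge0$,
\begin{align}\label{lap}
\int_0^\infty\Tr\exp\bigl(-\beta\rho_-^{-1/2}(t+x\rho_+)\rho_-^{-1/2}\bigr)\mathrm dt
=\E\int_0^\infty\exp\Bigl(-\beta\,\frac{t+x(1+T)}{1-T}\Bigr)\mathrm dt .
\end{align}
Multiply by $\beta\exp(-\beta y)$, with $y>0$, and integrate over $\beta$. The
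left side becomes
\[
\int_0^\infty\Tr\bigl(\rho_-(t+x\rho_++y\rho_-)^{-1}\bigr)^2\mathrm dt
=-\partial_y^2S(x\rho_++y\rho_-),
\]
and the right side becomes its scalar version. The two agree by \eqref{Sxy}, so
\eqref{lap} follows from uniqueness of the Laplace transform.

Up to an additive scalar, each exponent on the right of \eqref{lin} has the
form in \eqref{lap}, with $\beta=\sum_wr_w$. By Tonelli's theorem,
\eqref{loops} is at least its scalar version.

Consequently, with $p=\frac12(1-|T|)$, equation \eqref{split} gives
$H(W_1\circledast W_2)\ge\E H(\mathrm{BSC}(p)\circledast W_2)$. Since
$\E h(p)=H_1$, equations \eqref{J} and \eqref{shadow} turn this into
\[
I(W_1\boxplus W_2)\ge\E I(\mathrm{BSC}(p)\boxplus W_2)=\E\varphi(T_1T_2).
\]
The second inequality in \eqref{exact} is the domination \eqref{cheb}.
\end{IEEEproof}

\begin{remark}
Equality holds in \eqref{exact} when the arbitrary source is an erasure
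channel, so the constant is optimal.
\end{remark}

\section{Summary}
With quantum side information, the smallest and largest entropy gains from
adding two independent bits are within factors of three and two of the values
conjectured in \cite{HR}. The conjectured minimum is asymptotically exact on
the boundary of the entropy square, and the conjectured maximum is exact when
one source is acyclic. The lower bounds come from two uses of functional
domination, which pass from the entropy to a quadratic divergence of the dual
channel, and from there to the entropy of a classical channel. Two questions
remain open:
\begin{itemize}
\item whether \eqref{conj} holds with constant one;
\item whether \eqref{bec} holds without the acyclicity assumption.
\end{itemize}

\appendices
\section{Proof of Lemma~\ref{lem:A}}\label{app:A}
By \eqref{tool}, it suffices to prove, for all $p,q\in[0,\frac12]$, the
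domination
\begin{align}\label{pt}
G(p,q)\ge(1-\delta)\bigl(g(p)-h(\varepsilon)\bigr)
\frac{f(\varepsilon,q)}{h(\varepsilon)}.
\end{align}

We first find $\tau>0$ such that $G(p,q)\ge(1-\delta)f(p,q)$ for all $p\le\tau$
and all $q$. Let $\pi$ be the posterior in the definition of $G$. The function
$k(x)=\E(\pi-x)_+-(p-x)_+$ is nonnegative, and it is nonincreasing on $[p,1]$.
Put $w=g''-h''\ge0$. Taylor's formula gives
\[
f=\int_0^1k\,|h''|\,\mathrm dx,\qquad f-G=\int_0^1k\,w\,\mathrm dx .
\]
By \eqref{phi} and \eqref{gser}, $\int_0^1w\,\mathrm dx=2$, and $w/|h''|\to0$ as
$x\to0$. Choose $\tau_1\in(0,\frac12)$ with $w\le\frac\delta2|h''|$ on
$(0,\tau_1]$, and let $\tau=\tau_1\exp(-4/\delta)$. For $p\le\tau$,
\[
f\ge k(\tau_1)\log(\tau_1/\tau)=4k(\tau_1)/\delta,\qquad
f-G\le\tfrac\delta2f+2k(\tau_1)\le\delta f .
\]

Next choose $\tau'>0$ with $g(\tau')\le\delta g(\tau)$ and $\tau'<\tau$, and let
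$\varepsilon\le\tau$. There are four ranges.
\begin{itemize}
\item If $p\le\varepsilon$, the right side of \eqref{pt} is nonpositive.
\item If $\varepsilon<p\le\tau$, convexity of $\Lambda$ gives
$f(p,q)\ge h(p)f(\varepsilon,q)/h(\varepsilon)$, and $h(p)\ge g(p)$.
\item If $p>\tau$ and $q\le\tau'$, then $\E g(\pi)\le g(q)$, because
$\E g(\pi)$ is symmetric in $(p,q)$ and $g$ is concave. Hence
$G\ge(1-\delta)g(p)$, while $f(\varepsilon,q)\le h(\varepsilon)$.
\item If $p>\tau$ and $q>\tau'$, then \eqref{fb} gives
$G\ge\frac23\tau(1-2q)^2$ and $f(\varepsilon,q)\le C\varepsilon(1-2q)^2$, where
$C$ depends only on $\tau'$. Since $\varepsilon/h(\varepsilon)\to0$, \eqref{pt}
holds for all small $\varepsilon$.
\end{itemize}

\section{Proof of Lemma~\ref{lem:B}}\label{app:B}
Write $H=H(W)$ and $I=I(W)$. Suppose first that $H$ is small, and let
$p=h^{-1}(2\ell H)\ge\varepsilon$. By \eqref{sand}, convexity of $\Lambda$, and
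\eqref{f},
\[
\psi_W(\varepsilon)\ge f(\varepsilon,p)\ge\varepsilon(1-2p)h'(2p).
\]
As $H\to0$, both $(1-2p)h'(2p)$ and $\Delta(H)$ are asymptotic to $\log(1/H)$.
The claim therefore holds for $H\le c$, where $c>0$ depends only on $\delta$.

Now let $H\ge c$ and $\theta\in(0,1)$. The triple
$(\theta A;\rho_\theta,\rho_{-\theta})$ is a convex combination of
$(A;\rho_+,\rho_-)$ and $(-A;\rho_-,\rho_+)$. Hence
\[
\Gamma_s(A;\rho_+,\rho_-)\ge\widetilde\Gamma_s
\triangleq\Gamma_s(\theta A;\rho_\theta,\rho_{-\theta}).
\]
Since $\rho_{\pm\theta}\ge(1-\theta)\rho$, \eqref{ns1} gives
$\widetilde\Gamma_s\le1/(1-\theta)$. By \eqref{Gamma},
$2\int_0^1\widetilde\Gamma_s\,\mathrm ds=D(\rho_\theta\|\rho_{-\theta})$. Thus
\eqref{ns2} yields
\[
\frac{\psi_W(\varepsilon)}{\varepsilon}\ge
D(\rho_\theta\|\rho_{-\theta})-\frac{2\varepsilon}{1-\theta}.
\]
By \eqref{dDelta}, $\Delta$ is convex and decreasing. Hence \eqref{shadow} and
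\eqref{cheb} give
\[
D(\rho_\theta\|\rho_{-\theta})=\E\,\Delta\bigl(\ell-\varphi(\theta T)\bigr)
\ge\Delta\bigl(\ell-\varphi(\theta)I/\ell\bigr).
\]
The function $\Delta(\ell-x)/x$ is positive and uniformly continuous on
$[0,\ell-c]$. So for some $\theta$ depending only on $\delta$, the right side
is at least $(1-\frac\delta2)\Delta(H)$. Finally,
$\Delta(H)\ge4I\ge4h(\varepsilon)$, which gives
$2\varepsilon/(1-\theta)\le\frac\delta2\Delta(H)$ for all small $\varepsilon$.

\end{document}
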